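\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title[Non-uniqueness of trace-scaling flows]{Non-uniqueness of trace-scaling flows on the stabilized Razak--Jacelon algebra}
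\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\W$ be the Razak--Jacelon algebra. For every real $\beta\neq 0$ we construct a trace-scaling flow on $\W\otimes\K$ whose crossed product is again $\W\otimes\K$ and whose dual flow scales the trace at rate $\beta$. It follows that each non-zero scaling rate is shared by a continuum of cocycle conjugacy classes of flows on $\W\otimes \K$, and that scaling the trace does not force the Rokhlin property. Thus the C*-analogue of the uniqueness of the injective type $\mathrm{III}_1$ factor fails. We also construct a trace-scaling flow on $\W\otimes\K$ whose crossed product is not simple.
\end{abstract}

\maketitle

\section*{Introduction}

Through Takesaki duality \cite{Tak73}, the theorem of Connes and Haagerup on the uniqueness of the separable injective type $\mathrm{III}_1$ factor \cite{Con85,Haa87} becomes a statement about flows. Let us say that a flow $\theta$ \emph{scales} a trace $\tau$ \emph{at rate $c$} if
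\[
    \tau\circ\theta_t=e^{-ct}\tau \qquad t\in\R.
\]
The statement is that, up to conjugacy, exactly one flow on the separable injective type $\mathrm{II}_\infty$ factor scales the trace at rate $1$. Kishimoto and Kumjian \cite{KK96} found C*-algebraic models for this flow. For $0<\mu<1$ consider the gauge action
\begin{align}\label{eqn:gauge}
    v_1\mapsto \mu^{it}v_1,\qquad v_2\mapsto (1-\mu)^{it}v_2
\end{align}
on the Cuntz algebra $\Ot=C^*(v_1,v_2)$. If $\log\mu/\log(1-\mu)$ is irrational, then the crossed product is simple and has a unique trace, which is scaled by the dual flow. Tensoring with the trivial flow on $\W\otimes\K$, where $\W$ is the Razak--Jacelon algebra \cite{Jac13} and $\K$ denotes the compact operators, produces a trace-scaling flow on $\W\otimes\K$ itself. Its crossed product is $\Ot\otimes\K$.

The algebra $\W\otimes\K$ plays the role of the injective type $\mathrm{II}_\infty$ factor in the classification of C*-algebras, and these examples lead to the problem of whether a trace-scaling flow on $\W\otimes\K$ is determined up to cocycle conjugacy by its rate (see \cite{Sza21}). The known results point to a positive answer. Nawata showed that a trace-scaling \emph{automorphism} of $\W\otimes\K$ is determined up to outer conjugacy by its scaling factor \cite{Naw19}. Szab\'o showed that two flows on $\W\otimes\K$ with the same rate are cocycle conjugate provided both have Kishimoto's Rokhlin property \cite{Kis96,Sza21}, which reduces the problem to asking whether this property is automatic. It is automatic for trace-scaling flows on the injective type $\mathrm{II}_\infty$ factor \cite{MT16}, and Houdayer and Marrakchi recently proved the same for outer flows with full Connes spectrum on the injective type $\mathrm{II}_1$ factor \cite{HM26}. In this article we solve the problem in the negative.

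\begin{thmalpha}\label{thm:A}
For every $\beta\in\R\setminus\{0\}$ there is a flow $\theta$ on $\W\otimes\K$, scaling the trace at rate $1$, such that
\[
    (\W\otimes\K)\rtimes_\theta\R\cong \W\otimes\K
\]
and the dual flow $\hat\theta$ scales the trace at rate $\beta$.
\end{thmalpha}

One step of our construction is related to a device of Hartglass and Nelson \cite{HN24}, which extends one of Haagerup \cite{Haa89}. In \cite[Lemma 3.1]{HN24} an operator is sent to a Toeplitz matrix of its Fourier coefficients; that is, it is compressed to a bounded window of energies in a crossed product. This map is completely positive and equivariant, and it converts an outer flow into an inner flow with bounded generator. It is far from multiplicative at the edges of the window. This does no harm in \cite{HN24}, but it rules out a direct use of the map in the operator norm. We work instead with a field of flows whose speed varies over an interval. The energy axis is cut into many windows by Kraus operators that are fixed by the flow (compare \cite[Section 4]{HN24}), and neighboring windows are run at slightly different speeds. The resulting maps are approximately multiplicative in norm, and they realize all the speeds at once as a bounded perturbation of a single one. This is done in Section~\ref{sec:windows}.

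The fields in question are introduced in Section~\ref{sec:blocks}. They are shaped like the dimension drop algebras of \cite{JS99}, with a gauge action (\ref{eqn:gauge}) at one endpoint and a trace-scaling flow at the other. The first endpoint supplies the trace on the crossed product and the second supplies the trace on the algebra. In Section~\ref{sec:ends} we treat the endpoints, using Voiculescu's quasidiagonality of cones \cite{Voi91} and an averaging over long circles of the kind used for Rokhlin flows in \cite{Kis96}. The outcome is that each field embeds approximately into every fiber of another one. Theorem~\ref{thm:A} is deduced from this in Section~\ref{sec:A}, where Baire's theorem takes the place of a generalized inductive limit \cite{BK97}, in the spirit of \cite{FHL21}.

Since $\beta$ is a cocycle conjugacy invariant, we obtain the following.

\begin{coralpha}\label{cor:B}
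For each $c\neq0$ there is a continuum of pairwise non-cocycle conjugate flows on $\W\otimes\K$ that scale the trace at rate $c$ and do not have the Rokhlin property.
\end{coralpha}

By construction these flows have the trivial flow on $\W$ as a tensor factor, so they are equivariantly Jiang--Su stable. By the Connes--Haagerup theorem they all become conjugate on the weak closure in the trace representation. We do not know whether uniqueness is restored by assuming that the crossed product is simple and purely infinite.

The crossed product of a type $\mathrm{II}_\infty$ factor by a trace-scaling flow is always a factor. In Section~\ref{sec:C} we replace the gauge action by the trivial flow and find that this, too, has no C*-counterpart.

\begin{thmalpha}\label{thm:C}
There is a flow $\theta$ on $\W\otimes\K$, scaling the trace at rate $1$, such that $(\W\otimes\K)\rtimes_\theta\R$ is not simple.
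\end{thmalpha}

\section{Preliminaries}

A \emph{system} is a separable C*-algebra $C$ together with a flow $\alpha$, that is, a point-norm continuous action of $\R$. Ideals are closed and two-sided. Tensor products are minimal and carry the product flow, the matrix algebras $M_k$ carry the trivial flow, and $C\rtimes\R$ carries the dual flow. If $\delta$ generates $\alpha$ and $h=h^*\in C$, then $\alpha^h$ denotes the flow generated by $\delta+i[h,\,\cdot\,]$. It is a cocycle perturbation of $\alpha$, so it has the same crossed product and dual flow. By Takai duality, $I\mapsto I\rtimes\R$ is a bijection from the invariant ideals of $C$ onto those of $C\rtimes\R$. See \cite{Wil07} for crossed products and \cite{BO08} for completely positive maps.

An \emph{extended trace} is a lower semicontinuous tracial weight $C_+\to[0,\infty]$, and a \emph{trace} is a densely defined extended trace. Traces are finite on the Pedersen ideal and are determined there. An extended trace that is finite on a full positive element is a trace, and one that vanishes on a full positive element is zero. We say $C$ has a \emph{unique trace} if it has a non-zero trace, not necessarily faithful, of which all traces are multiples. This property passes to tensor products. A system has \emph{rate $c$} if it has a unique trace and the flow scales it at rate $c$. If $x,y\geq0$ and $\|x-y\|<\epsilon$, then $(x-\epsilon)_+=d^*yd$ for a contraction $d$ \cite[Lemma 2.2]{KR02}, so every extended trace satisfies
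\begin{align}\label{eqn:KR}
    \tau((x-\epsilon)_+)\leq\tau(y).
\end{align}

We collect the structural results that will be used.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}[label=(\alph*)]
    \item \cite{KK96} If $\log\mu/\log(1-\mu)$ is irrational, then the crossed product of $\Ot$ by (\ref{eqn:gauge}) is simple and has rate $c$ for some $c\neq0$.
    \item \cite{EGLN20,CE20}, see also \cite{Naw23}. If $X$ is separable, simple and nuclear with a unique trace, then $X\otimes\W\otimes\K\cong\W\otimes\K$.
    \item \cite{KP00} Every unital separable exact C*-algebra embeds unitally into $\Ot$, and any two such embeddings are approximately unitarily equivalent. If $X$ is separable, simple, nuclear and non-unital, then $X\otimes\Ot\cong\Ot\otimes\K$.
    \item \cite{Voi91} Let $P$ be unital and separable, and let $Q=\{g\in C([0,1],P)\colon g(0)\in\C\}$. There are unital completely positive maps $Q\to M_{k_n}$ that are asymptotically multiplicative and asymptotically isometric.
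    \item \cite{Kum04} Let $P$ be unital, separable and nuclear, and represent it unitally and faithfully with infinite multiplicity on a separable Hilbert space $\mathcal H$. The Toeplitz--Pimsner algebra of the correspondence $\mathcal H\otimes P$ is simple and nuclear and contains $P$ unitally.
\end{enumerate}
\end{thm}

An \emph{approximate morphism} from a system $(C,\alpha)$ to a sequence of systems $(C_n,\alpha^n)$ is a sequence of completely positive contractions $\Phi_n\colon C\to C_n$ such that
\[
    \|\Phi_n(ab)-\Phi_n(a)\Phi_n(b)\|\to0\qquad\text{and}\qquad\sup_{|t|\leq1}\|\alpha^n_t(\Phi_n(a))-\Phi_n(\alpha_t(a))\|\to0
\]
for all $a,b\in C$. These limits are automatically uniform on compact subsets of $C$. We write $x_n\approx y_n$ for $\|x_n-y_n\|\to0$. We call $(\Phi_n)$ \emph{isometric} if $\|\Phi_n(a)\|\to\|a\|$ for all $a$. Equivalently, the induced $*$-homomorphism $C\to\prod_\omega C_n$ is injective for every free ultrafilter $\omega$.

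\begin{lem}\label{lem:approx}
Let $\Phi_n\colon C\to C_n$ be asymptotically multiplicative completely positive contractions, and let $\delta$ and $\delta_n$ generate $\alpha$ and $\alpha^n$.
\begin{enumerate}[label=(\alph*)]
    \item $(\Phi_n)$ is an approximate morphism if and only if for each $a$ in a given core for $\delta$ there are $a_n$ in the domain of $\delta_n$ with $a_n\approx\Phi_n(a)$ and $\delta_n(a_n)\approx\Phi_n(\delta(a))$.
\end{enumerate}
Assume now that $(\Phi_n)$ is an approximate morphism.
\begin{enumerate}[label=(\alph*),start=2]
    \item For $h=h^*\in C$, it is also an approximate morphism for the flows $\alpha^h$ and $(\alpha^n)^{\Phi_n(h)}$.
    \item For any system $Y$, $(\id_Y\otimes\Phi_n)$ is an approximate morphism, and it is isometric if $(\Phi_n)$ is.
    \item If $C$ is nuclear and $C_n'\subset C_n$ are invariant subalgebras with $\dist(\Phi_n(a),C_n')\to0$ for all $a$, then there is an approximate morphism $\Phi_n'\colon C\to C_n'$ with $\Phi_n'(a)\approx\Phi_n(a)$ for all $a$.
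    \item If $(\Psi_{n,m})_m$ is an approximate morphism out of $C_n$ for each $n$, then $(\Psi_{n,m(n)}\circ\Phi_n)_n$ is an approximate morphism whenever $m(n)$ grows fast enough.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is the Trotter--Kurtz theorem \cite[Theorem 1.6.5]{EK86}, and (b) follows from it. The first assertion of (c) is checked on elementary tensors. The second holds because a non-zero ideal of $Y\otimes C$ contains a non-zero elementary tensor. For (d), apply the Choi--Effros lifting theorem to the induced $*$-homomorphism $C\to\prod C_n'/\bigoplus C_n'$. Part (e) follows from the separability of $C$.
\end{proof}

\section{Fields of flows over the interval}\label{sec:blocks}

Rescaling time in Theorem~\ref{thm:known}(a), we fix a flow $\sigma$ on $\Ot$ for which
\[
    W_0:=\Ot\rtimes_\sigma\R
\]
is simple and has rate $1$. It is nuclear and non-unital, and $W_0\rtimes\R\cong\Ot\otimes\K$ by Takai duality. For $\beta\neq0$, the flow $t\mapsto\sigma_{t/\beta}$ has the same crossed product, with dual flow $t\mapsto\hat\sigma_{\beta t}$ of rate $\beta$.

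Fix an irrational rotation algebra $C^*(U,V)$. Let $D$ be the tensor product of copies of it indexed by $(L,j)\in\N^2$, with the flow that fixes each $V_{L,j}$ and multiplies $U_{L,j}$ by $e^{2\pi it/L}$. Then $D$ is unital, simple and nuclear, has rate $0$, and is conjugate to $D\otimes D$.

\begin{lem}\label{lem:D}
If $X$ is a simple system, then $(X\otimes D)\rtimes\R$ is simple.
\end{lem}
\begin{proof}
For fixed $L$, the multipliers $U_{L,j}$ asymptotically commute with $X\otimes D$. Hence conjugation by $U_{L,j}$ and by $U_{L,j}^*$ converges pointwise on the crossed product, as $j\to\infty$, to the dual automorphisms at the times $\pm2\pi/L$. These times generate a dense subgroup of $\R$. So every ideal is invariant under the dual flow, and therefore comes from an ideal of $X\otimes D$.
\end{proof}

Call a system \emph{ambient} if it is conjugate to $O_1\otimes D\otimes\Ot$, where $O_1$ is a unital simple nuclear system and $\Ot$ carries the trivial flow.

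\begin{lem}\label{lem:ambient}
Every unital nuclear system $(P,\gamma)$ embeds unitally and equivariantly into an ambient system.
\end{lem}
\begin{proof}
In Theorem~\ref{thm:known}(e) choose the representation to be covariant, with implementing group $(u_t)$. Then $u_t\otimes\gamma_t$ induces a flow extending $\gamma$ on the Toeplitz--Pimsner algebra, which we take as $O_1$.
\end{proof}

From now on $G$ denotes $\Ot$ equipped with some flow $\rho$, and $v\colon[0,1]\to[0,1]$ is a smooth function that equals $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. Let $(O,\gamma)$ be an ambient system and let $W\subset O$ be an invariant subalgebra conjugate to $W_0\otimes D$. Such pairs exist by Lemma~\ref{lem:ambient}, applied to the unitization of $W_0\otimes D$. Define
\begin{align*}
    F(O,W)&:=\{f\in C([0,1],G\otimes O)\colon f(0)\in G\otimes1,\ f(1)\in1\otimes W\},\\
    \Gamma_t(f)(r)&:=(\rho_t\otimes\gamma_{v(r)t})(f(r)).
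\end{align*}
A \emph{block} is a system of the form $(M_k\otimes F(O,W),(\id\otimes\Gamma)^h)$ with $h=h^*\in M_k\otimes F(O,W)$. Note that $(G,\rho)$ and $v$ are the same for all blocks, whereas $O$, $W$, $k$ and $h$ may vary.

\begin{lem}\label{lem:blocks}
Let $C$ be a block.
\begin{enumerate}[label=(\alph*)]
    \item $C$ is nuclear and has rate $1$, and its primitive ideals are the ideals $\ker\ev_r$ for $r\in[0,1]$.
    \item If $\rho_t=\sigma_{t/\beta}$, then $C\rtimes\R$ has rate $\beta$, and its primitive ideals are the ideals $(\ker\ev_r)\rtimes\R$ for $r\in[0,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
None of the assertions is affected by $k$ or $h$, so let $C=F(O,W)$. The algebra $C[0,1]$ acts by central multipliers on $C$ and on $C\rtimes\R$, so every irreducible representation factors through a fiber. The fibers of $C$ are $G$, $G\otimes O$ and $W$, which are simple. In case (b) their crossed products are simple as well. Indeed, if $v(r)=0$ the crossed product is $W_0$ or $W_0\otimes O$, and if $v(r)\neq0$ then Lemma~\ref{lem:D} applies after rescaling time. This identifies the primitive ideals.

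For $J:=C_0((0,1),G\otimes O)$ we have an equivariant extension
\[
    0\to J\to C\to G\oplus W\to0,
\]
so $C$ is nuclear. Since $O$ is ambient, both $J$ and $J\rtimes\R$ are of the form $Y\otimes\Ot$. Such an algebra has no non-zero trace, because $\tau(y\otimes1)=2\tau(y\otimes1)<\infty$ for positive $y$ in the Pedersen ideal of $Y$. So the traces of $C$ are those of $G\oplus W$, and (a) follows since $G$ has none and $W$ has rate $1$. Likewise the traces of $C\rtimes\R$ are those of $(G\rtimes\R)\oplus(W\rtimes\R)$. The first summand has rate $\beta$. The second is simple and contains $W_0\rtimes\R\cong\Ot\otimes\K$, so it has no non-zero trace.
\end{proof}

\section{Equivariant completely positive maps through energy windows}\label{sec:windows}

In this section we approximately embed a given block into each of the middle fibers of another block. Let $(O,\gamma)$ be a unital nuclear system with generator $\delta$, and write $e^{itH}$ for the canonical unitaries in $M(O\rtimes\R)$, so that $e^{itH}xe^{-itH}=\gamma_t(x)$. The spectrum of $H$ is $\R$. Let $P\subset M(O\rtimes\R)$ be the C*-algebra generated by $O$ and the operators $g(H)$ with $g\in C[-\infty,\infty]$. Then $\Ad(e^{itH})$ is a flow on $P$ that extends $\gamma$ and fixes every $g(H)$. The estimate below is the usual first order commutator expansion from semiclassical analysis.

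\begin{lem}\label{lem:commutator}
The algebra $P$ is nuclear. If $g$ is smooth, $g'$ has compact support, $x$ is in the domain of $\delta^2$ and $R>0$, then
\begin{align}\label{eqn:commutator}
    \big\|\,iR\,[g(H/R),x]-\delta(x)g'(H/R)\big\|\leq\frac1R\|\delta^2(x)\|\,(\|g''\|_2+\|g'''\|_2).
\end{align}
Consequently $\|[g(H/R),x]\|\to0$ as $R\to\infty$, uniformly for $(g,x)$ in compact subsets of $C[-\infty,\infty]\times O$.
\end{lem}
\begin{proof}
Let $x\in O$ have compact Arveson spectrum, and let $g$ be continuous, equal to $0$ near $-\infty$ and equal to $1$ near $+\infty$. Write $g=g_0+g_1$, where $g_0$ has compact support and $g_1$ is supported so far to the right that $g_1(H)x(1-g(H))=0$. Since $g_0(H)\in O\rtimes\R$, we get $g(H)x(1-g(H))\in O\rtimes\R$. The same holds for $x^*$, so $[g(H),x]\in O\rtimes\R$. Thus $P/(O\rtimes\R)$ is generated by the image of $O$ and a central projection, and $P$ is nuclear.

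For (\ref{eqn:commutator}), suppose first that $g$ has compact support, and write $g(\xi)=\int\hat g(t)e^{it\xi}\,dt$. The operator on the left of (\ref{eqn:commutator}) is then
\[
    i\int\hat g(t)\big(R(\gamma_{t/R}(x)-x)-t\delta(x)\big)e^{itH/R}\,dt.
\]
Its norm is at most $\frac1{2R}\|\delta^2(x)\|\int t^2|\hat g(t)|\,dt$, and the last integral is at most $\|g''\|_2+\|g'''\|_2$ by Cauchy--Schwarz and Plancherel. In general, apply this to $g_N(\xi):=g(\xi)\zeta(\xi/N)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. As $N\to\infty$, the second and third derivatives of $g_N$ converge in $L^2$ to those of $g$, while $g_N(H/R)\to g(H/R)$ and $g_N'(H/R)\to g'(H/R)$ strictly. This gives (\ref{eqn:commutator}). The final assertion follows by density.
\end{proof}

\begin{thm}\label{thm:middle}
For every block $C$ there is an approximate morphism $(\Psi_n)$ from $C$ to a sequence of blocks such that
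\[
    \min_{\frac16\leq r\leq\frac56}\|\Psi_n(f)(r)\|\to\|f\|\qquad f\in C.
\]
\end{thm}
\begin{proof}
Write $C=M_k\otimes F(O,W)$. By Lemma~\ref{lem:approx}(b) we may assume that its flow is $\id\otimes\Gamma$. Form $P\supset O$ as above, and use Lemma~\ref{lem:ambient} to embed $P$ into an ambient system $O'$. We denote the flow and generator of $O'$ again by $\gamma$ and $\delta$.

We begin by choosing a loop in $[0,1]$ based at each point $r$. Let $b_0,b_1\colon\R\to[0,1]$ be smooth functions with disjoint supports in $(0,1)$, both attaining the value $1$. Let $\eta\colon[0,1]\to[0,1]$ be smooth with $\eta(0)=\eta(1)=0$ and $\eta=1$ on $[\frac16,\frac56]$. Set
\[
    s(r,\xi):=r+\eta(r)\big((1-r)b_1(\xi)-rb_0(\xi)\big),\qquad q(r,\xi):=\int_0^\xi\big(v(s(r,\xi'))-v(r)\big)\,d\xi'.
\]
Then $s(r,\xi)=r$ if $\xi\notin(0,1)$ or $r\in\{0,1\}$, and $s(r,\cdot)$ maps onto $[0,1]$ if $r\in[\frac16,\frac56]$. The function $q(r,\cdot)$ is locally constant outside $[0,1]$, and it vanishes for $r\in\{0,1\}$.

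For each $n$ choose smooth functions $\chi_{n,0},\ldots,\chi_{n,n}\geq0$ on $\R$, locally constant outside $[0,1]$, such that $\sum_j\chi_{n,j}^2=1$ and $\chi_{n,j}$ vanishes on $[0,1]\setminus[\frac{j-1}n,\frac{j+1}n]$. By Lemma~\ref{lem:commutator} we can choose $R_n\to\infty$ so fast that, with $H_n:=H/R_n$, we have $\sum_j\|[\chi_{n,j}(H_n),x]\|\to0$ for all $x$ in a countable dense subset of $O$. Define unital completely positive maps $S_n\colon C([0,1],O)\to C([0,1],O')$ and self-adjoint elements $h_n\in C([0,1],O')$ by
\[
    S_n(f)(r):=\sum_{j=0}^n\chi_{n,j}(H_n)\,f\big(s(r,\tfrac jn)\big)\,\chi_{n,j}(H_n),\qquad h_n(r):=R_n\,q(r,H_n).
\]
For $g\in C[0,1]$ we have $\sum_jg(s(r,\frac jn))\chi_{n,j}(\xi)^2\to g(s(r,\xi))$ uniformly in $(r,\xi)$. Hence
\begin{align}\label{eqn:symbol}
    \sup_r\big\|S_n(g\otimes x)(r)-x\,g(s(r,H_n))\big\|\to0
\end{align}
for $x$ in our dense set, and so for all $x\in O$. The functions $g(s(r,\cdot))$, $r\in[0,1]$, form a compact subset of $C[-\infty,\infty]$. Therefore (\ref{eqn:symbol}) and Lemma~\ref{lem:commutator} show that $(S_n)$ is asymptotically multiplicative.

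Next we check equivariance. Give $C([0,1],O)$ the flow that acts by $\gamma_{v(r)t}$ on the fiber at $r$. Give $C([0,1],O')$ the perturbation by $h_n$ of the corresponding flow, and call its generator $\delta_n$. The generator of the first flow sends $g\otimes x$ to $vg\otimes\delta(x)$. It is bounded on the invariant subspace of functions with values in the spectral subspace of a fixed compact interval. Hence the elements $g\otimes x$ with $x$ of compact Arveson spectrum span a core. For such an element put $a_n(r):=x\,g(s(r,H_n))$, so that $a_n\approx S_n(g\otimes x)$. Applying (\ref{eqn:commutator}) to $q(r,\cdot)$ gives, uniformly in $r$,
\begin{align*}
    \delta_n(a_n)(r)&=\big(v(r)\delta(x)+i[h_n(r),x]\big)\,g(s(r,H_n))\\
    &\approx\delta(x)\big(v(r)+\partial_\xi q(r,H_n)\big)\,g(s(r,H_n))=\delta(x)\,(vg)(s(r,H_n)).
\end{align*}
By (\ref{eqn:symbol}) this says $\delta_n(a_n)\approx S_n(vg\otimes\delta(x))$. So $(S_n)$ is an approximate morphism by Lemma~\ref{lem:approx}(a).

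Let $Y:=M_k\otimes G$ and $\tilde S_n:=\id_Y\otimes S_n$. Given points $r_n\in[\frac16,\frac56]$ and a free ultrafilter $\omega$, consider the $*$-homomorphism
\[
    C([0,1],Y\otimes O)\ni f\mapsto(\tilde S_n(f)(r_n))_n\in\prod\nolimits_\omega(Y\otimes O').
\]
It is isometric on $C[0,1]$, by (\ref{eqn:symbol}) and because each $s(r_n,\cdot)$ is onto. As $Y\otimes O$ is simple, it is injective. It follows that $\|\tilde S_n(f)(r)\|\to\|f\|$ uniformly for $r\in[\frac16,\frac56]$.

Finally, let $C':=M_k\otimes F(O',W)$. It contains $1\otimes h_n$ since $h_n(0)=h_n(1)=0$, and so it is a block for the flow $(\id\otimes\Gamma)^{1\otimes h_n}$. By (\ref{eqn:symbol}) we have $\tilde S_n(f)(r)\to f(r)$ for $r\in\{0,1\}$, whence $\dist(\tilde S_n(f),C')\to0$ for $f\in C$. Lemma~\ref{lem:approx}(d) now provides $(\Psi_n)$.
\end{proof}

\section{Approximate embeddings into the endpoints}\label{sec:ends}

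It remains to reach the fibers near $0$ and $1$, where the speed $v$ is constant. For an invariant subalgebra $X$ of a system $E$, denote
\[
    Z(X,E):=\{g\in C([0,1],E)\colon g(0)\in X\},
\]
with the pointwise flow. We identify $X$ with the constant functions in $Z(X,E)$. The next two lemmas map this cylinder back into its base, and they handle the left and right endpoints respectively.

\begin{lem}\label{lem:left}
Let $X$ be a system, and let $P$ be a unital separable C*-algebra with the trivial flow. There is an isometric approximate morphism $\Lambda_n\colon Z(X,X\otimes P)\to M_{k_n}\otimes X$ with $\Lambda_n(x)=1\otimes x$ for all $x\in X$.
\end{lem}
\begin{proof}
We have $Z(X,X\otimes P)=X\otimes Z(\C,P)$, so this follows from Theorem~\ref{thm:known}(d) and Lemma~\ref{lem:approx}(c).
\end{proof}

\begin{lem}\label{lem:right}
Let $(E,\alpha)$ be a unital nuclear system, and let $W\subset E$ be an invariant subalgebra that is simple, nuclear and non-unital. There is an isometric approximate morphism $\Lambda_n\colon Z(W,E)\to M_{k_n}\otimes W\otimes D$ with $\Lambda_n(w)\approx1\otimes w\otimes1$ for all $w\in W$.
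\end{lem}
\begin{proof}
We first ignore the flows. By Theorem~\ref{thm:known}(c) we may identify $W\otimes\Ot$ with the closure of $\bigcup_jp_j\Ot p_j$ for a strictly increasing sequence of projections $p_j\in\Ot$. Let $\Sigma\subset W$ be finite and $\epsilon>0$. Embed $E$ unitally into $\Ot$ and apply the uniqueness in Theorem~\ref{thm:known}(c) to the unitization of $W$. This yields an embedding $\kappa\colon E\to\Ot$ with $\|\kappa(w)-w\otimes1\|<\epsilon$ for $w\in\Sigma$. Choose $j$ with $\|p_j(w\otimes1)p_j-w\otimes1\|<\epsilon$ for $w\in\Sigma$. Since $\Ot$ is simple and purely infinite, it contains an isometry $z$ with $zp_j=p_j$ and $zz^*\leq p_{j+1}$. Then $z\kappa(\cdot)z^*$ takes values in $W\otimes\Ot$ and sends each $w\in\Sigma$ to within $3\epsilon$ of $w\otimes1$. We thus obtain embeddings
\[
    \kappa_m\colon E\to W\otimes\Ot\qquad\text{with}\qquad\kappa_m(w)\to w\otimes1\quad(w\in W).
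\]
For $g\in Z(W,E)$, the distance from $\kappa_m\circ g$ to $Z(W,W\otimes\Ot)$ tends to zero. Using Lemma~\ref{lem:approx}(d),(e) and Lemma~\ref{lem:left} with trivial flows, we obtain completely positive contractions
\[
    \Omega_m\colon Z(W,E)\to M_{l_m}\otimes W
\]
that are asymptotically multiplicative and asymptotically isometric, with $\Omega_m(w)\approx1\otimes w$ for $w\in W$.

We now restore equivariance. For $u\in[0,1]$ put $g^u(y):=g(uy)$. The maps $g\mapsto g^u$ are equivariant endomorphisms of $Z(W,E)$, with $g^1=g$ and $g^0=g(0)$. For an integer $L\geq2$ let $u_L(x):=\sin^2(\pi x/L)$ and
\[
    \Lambda_L'(g)(x):=\alpha_{-x}\Big(\Omega_{m(L)}\big(\alpha_x(g^{u_L(x)})\big)\Big)\qquad x\in[0,L].
\]
For fixed $L$ and $g$, the elements $\alpha_x(g^u)$ with $x\in[0,L]$ and $u\in[0,1]$ form a compact set. So if $m(L)$ grows fast enough, then $(\Lambda_L')$ is asymptotically multiplicative, is asymptotically isometric (evaluate at $x=L/2$), and satisfies $\Lambda_L'(w)\approx1\otimes w$ for $w\in W$. Since $u_L\leq(\pi/L)^2$ on $[0,1]\cup[L-1,L]$, it follows that
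\begin{align}\label{eqn:seam}
    \sup\big\{\|\Lambda_L'(g)(x)-1\otimes g(0)\|\colon x\in[0,1]\cup[L-1,L]\big\}\to0.
\end{align}
Let $c_L(x):=\min\{1,x,L-x\}$ and
\[
    \Lambda_L(g)(x):=c_L(x)\Lambda_L'(g)(x)+(1-c_L(x))\,(1\otimes g(0)).
\]
This is a completely positive contraction into $C(\R/L\Z,M_{l_{m(L)}}\otimes W)$, and $\Lambda_L(g)\approx\Lambda_L'(g)$ by (\ref{eqn:seam}). Give the target the flow $(\tilde\alpha_tf)(x)=\alpha_t(f(x+t))$, and let $|t|\leq1$ and $x\in[0,L]$. If $x+t\in[0,L]$, then
\[
    \big\|\alpha_t\big(\Lambda_L'(g)(x+t)\big)-\Lambda_L'(\alpha_t(g))(x)\big\|\leq\|g^{u_L(x+t)}-g^{u_L(x)}\|,
\]
which tends to zero uniformly because $|u_L'|\leq\pi/L$. Otherwise both $x$ and the representative of $x+t$ lie in $[0,1]\cup[L-1,L]$. Then by (\ref{eqn:seam}), both $(\tilde\alpha_t\Lambda_L(g))(x)$ and $\Lambda_L(\alpha_t(g))(x)$ are uniformly close to $1\otimes\alpha_t(g(0))$. So $(\Lambda_L)$ is an approximate morphism. To finish, embed $C(\R/L\Z)$ unitally and equivariantly into $D$ by sending $e^{2\pi ix/L}$ to $U_{L,1}$.
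\end{proof}

Combining these lemmas with Theorem~\ref{thm:middle} gives the approximation property of blocks on which the rest of the article depends.

\begin{thm}\label{thm:full}
For every block $C$ there is an approximate morphism $(\Phi_n)$ from $C$ to a sequence of blocks such that
\[
    \sup_{0\leq r\leq1}\big|\,\|\Phi_n(f)(r)\|-\|f\|\,\big|\to0\qquad f\in C.
\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:middle} and Lemma~\ref{lem:approx}(e), it suffices to find for each block $C$ an approximate morphism $(\Xi_n)$ to blocks with
\begin{align}\label{eqn:spread}
    \liminf_n\min_{0\leq r\leq1}\|\Xi_n(f)(r)\|\geq\min_{\frac16\leq r\leq\frac56}\|f(r)\|\qquad f\in C.
\end{align}
Write $C=M_k\otimes F(O,W)$. As before we may assume that the flow is $\id\otimes\Gamma$. Put $C':=M_k\otimes F(O\otimes D,W\otimes D)$, which is a block containing $C$. Apply Lemma~\ref{lem:left} to $G\subset(G\otimes O,\rho\otimes\id)$ and Lemma~\ref{lem:right} to $W\subset(G\otimes O,\rho\otimes\gamma)$. Tensor the resulting maps with $\id_{M_k}$ and call them $\Lambda^0_n$ and $\Lambda^1_n$.

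Choose a continuous function $u\colon[0,\frac14]\to[0,\frac13]$ with $u=\frac13$ on $[0,\frac16]$ and $u(\frac14)=0$. Choose an increasing continuous function $e\colon[\frac14,1]\to[0,1]$ with $e(\frac14)=0$ and $e(r)=r$ for $r\geq\frac13$. For $f\in C$ define
\begin{align*}
    \Xi^0_n(f)(r)&:=\begin{cases}\Lambda^0_n\big(y\mapsto f(u(r)y)\big)&r\leq\frac14,\\ 1\otimes f(e(r))&r\geq\frac14,\end{cases}\\
    \Xi^1_n(f)(1-r)&:=\begin{cases}\Lambda^1_n\big(y\mapsto f(1-u(r)y)\big)&r\leq\frac14,\\ 1\otimes f(1-e(r))&r\geq\frac14.\end{cases}
\end{align*}
Regard each of these as a pair of continuous functions on two adjacent closed intervals. Since $v$ is constant on $[0,\frac13]$ and on $[\frac23,1]$, both $(\Xi_n^0)$ and $(\Xi^1_n)$ are approximate morphisms. Their values satisfy the endpoint conditions of a matrix algebra over $C'$. The two formulas for $\Xi^0_n(f)$ agree at $r=\frac14$, and the two formulas for $\Xi^1_n(f)$ agree there asymptotically. By Lemma~\ref{lem:approx}(d) we may therefore assume that both take values in matrix algebras over $C'$.

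Let $\Xi_n(f):=f\oplus\Xi^0_n(f)\oplus\Xi^1_n(f)$. Because $(\Lambda^0_n)$ and $(\Lambda_n^1)$ are isometric, the norm of the second summand is asymptotically at least $\|f(\frac13)\|$, uniformly on $[0,\frac16]$. Likewise that of the third is asymptotically at least $\|f(\frac23)\|$ on $[\frac56,1]$. The first summand takes care of $[\frac16,\frac56]$, and (\ref{eqn:spread}) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We give the set of ideals of a separable C*-algebra the weakest topology making all the functions $I\mapsto\|x+I\|$ continuous. Identifying ideals with C*-seminorms shows that it is compact and metrizable. In a system the invariant ideals form a closed subset. On this subset the map
\begin{align}\label{eqn:Rieffel}
    I\mapsto I\rtimes\R
\end{align}
is continuous, because the crossed product of a continuous field by a fiberwise action of an amenable group is a continuous field \cite{Rie89}. Being injective, (\ref{eqn:Rieffel}) is a homeomorphism onto its image.

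We say that proper ideals $I_n$ converge \emph{fully} to $I$ if $J_n\to I$ for every choice of proper ideals $J_n\supset I_n$. In this case $I_n\to I$, and each $x\notin I$ is full modulo $I_n$ for all large $n$.

Let $\U$ be the universal C*-algebra generated by self-adjoint contractions $a_j(t)$, for $j\in\N$ and $t\in\R$, subject to $\|a_j(s)-a_j(t)\|\leq|s-t|$. Translation in $t$ makes $\U$ a system. Every system is an equivariant quotient of $\U$, since it is generated by a sequence of suitably scaled smooth elements. Let $\B$ be the set of invariant ideals $I$ for which $\U/I$ is conjugate to a block, and let $\X$ be its closure. For $I\in\B$ we fix such a conjugacy and write $I(r)\supset I$ for the ideal corresponding to $\ker\ev_r$. The desired flow will come from a generic point of $\X$, and we study these points in three claims.

\begin{claim}\label{claim:full}
Every $I\in\X$ is the full limit of a sequence $(I_n)$ in $\B$. If $\rho_t=\sigma_{t/\beta}$, then also $I_n\rtimes\R\to I\rtimes\R$ fully.
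\end{claim}

For a compatible metric $d$, full convergence means that $\sup\{d(J,I)\colon I_n\subset J\neq\U\}\to0$. So the full limits of sequences in $\B$ form a closed set, and for the first assertion we may assume $I\in\B$. Let $\pi\colon\U\to C:=\U/I$ be the quotient map and take $\Phi_n\colon C\to(C_n,\alpha^n)$ from Theorem~\ref{thm:full}. Put $b_j:=\pi(a_j(0))$. For $0<\epsilon\leq 1$, the self-adjoint contraction
\[
    \frac1\epsilon\int_0^\epsilon\alpha^n_t(\Phi_n(b_j))\,dt
\]
is within $\epsilon+o(1)$ of $\Phi_n(b_j)$ as $n\to\infty$. Its derivative along the flow is $\frac1\epsilon(\alpha^n_\epsilon(\Phi_n(b_j))-\Phi_n(b_j))$, which has norm at most $1+o(1)$. Rescaling slightly and letting $\epsilon\to0$ slowly, we obtain self-adjoint contractions $b_{j,n}\approx\Phi_n(b_j)$ with $1$-Lipschitz orbits. Define an equivariant $*$-homomorphism $\pi_n\colon\U\to C_n$ by sending $a_j(0)$ to $b_{j,n}$ for $j\leq n$, and using the remaining generators to make $\pi_n$ surjective. The elements $x$ with $\pi_n(x)\approx\Phi_n(\pi(x))$ form a C*-subalgebra containing the generators, hence all of $\U$.

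Let $I_n:=\ker\pi_n\in\B$. By Lemma~\ref{lem:blocks}(a), a proper ideal $J_n\supset I_n$ is contained in some $I_n(r_n)$, so
\[
    \|\pi_n(x)(r_n)\|\leq\|x+J_n\|\leq\|\pi_n(x)\|.
\]
Both bounds tend to $\|x+I\|$ by Theorem~\ref{thm:full}, and the first assertion is proved.

For the second, let $I_n\in\B$ converge fully to $I\in\X$. By Lemma~\ref{lem:blocks}(b), a proper ideal containing $I_n\rtimes\R$ lies between $I_n\rtimes\R$ and some $I_n(r_n)\rtimes\R$. Both of these converge to $I\rtimes\R$ by the continuity of (\ref{eqn:Rieffel}). This proves Claim~\ref{claim:full}.

\begin{claim}\label{claim:nuclear}
The quotient $\U/I$ is nuclear for a comeager set of $I\in\X$.
\end{claim}

For $\Sigma\subset\U$ finite and $\epsilon>0$, let $\mathcal N(\Sigma,\epsilon)$ be the set of $I\in\X$ for which there are a complete contraction $S\colon\U/I\to M_k$ and a completely positive contraction $T\colon M_k\to\U$ with $\|TS(x+I)-x+I\|<\epsilon$ for all $x\in\Sigma$. It contains $\B$, by nuclearity of blocks and the Choi--Effros theorem.

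To see that it is open, fix such $I$, $S$ and $T$. Choose a subspace $V\subset\U$ that maps bijectively onto the span of the image of $\Sigma$ in $\U/I$. For $J$ near $I$, the map $y+J\mapsto S(y+I)$, $y\in V$, is well defined, and its $k$th amplification has norm at most $1+o(1)$ as $J\to I$. By Smith's lemma the same bound holds for its completely bounded norm. Rescale it and use Wittstock's extension theorem to get a complete contraction $S_J\colon\U/J\to M_k$. For $x\in\Sigma$ we have $S_J(x+J)\to S(x+I)$ as $J\to I$, so $J\in\mathcal N(\Sigma,\epsilon)$ for $J$ near $I$.

Now let $\Sigma$ range over the finite subsets of a countable dense set and $\epsilon$ over the positive rationals, and suppose $I$ lies in all of these sets. For any C*-algebra $Y$, the maps induced by $TS\otimes\id$ are contractive from $(\U/I)\otimes_{\min}Y$ to $(\U/I)\otimes_{\max}Y$. Hence $\U/I$ is nuclear, which proves Claim~\ref{claim:nuclear}.

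\begin{claim}\label{claim:generic}
Let $\mathcal V$ be a system, let $\B'$ be a non-empty set of invariant ideals whose quotients have rate $c$, and let $\X'$ be its closure. Suppose that every $I\in\X'$ is the full limit of a sequence in $\B'$. Then $\mathcal V/I$ is simple and has rate $c$ for a comeager set of $I\in\X'$.
\end{claim}

Fix a countable dense set $\mathcal D\subset\mathcal V_+$ that is closed under $a\mapsto(a-\epsilon)_+$ for rational $\epsilon>0$. The proper ideals form a dense open subset of $\X'$, since they include $\B'$.

\emph{Simplicity.} For $a,b\in\mathcal D$, let $\mathcal G(a,b)$ be the set of $I\in\X'$ such that either $\|a+I\|<1$, or $\|b-y+I\|<1$ for some $y$ in the ideal generated by $(a-\frac12)_+$. This set is open. It is also dense: if $\|a+I\|\geq1$ and $I_n\to I$ fully, then $(a-\frac12)_+$ is eventually full modulo $I_n$. Let $I$ be a proper ideal lying in every $\mathcal G(a,b)$, and let $J\supsetneq I$ be an ideal. Pick $x\in J_+$ with $\|x+I\|=2$ and $a\in\mathcal D$ with $\|a-x\|<\frac12$. Then $\|a+I\|\geq1$ and $(a-\frac12)_+\in J$. So $\|b+J\|<1$ for all $b\in\mathcal D$, which forces $J=\mathcal V$. Thus $\mathcal V/I$ is simple.

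\emph{Existence of a scaled trace.} By \cite[Theorem 3.7]{ERS11}, every sequence of extended traces $\tau_n$ on $\mathcal V$ has a subsequence converging to an extended trace $\tau$, in the sense that
\begin{align}\label{eqn:ERS}
    \limsup_n\tau_n((x-\epsilon)_+)\leq\tau(x)\leq\liminf_n\tau_n(x)\qquad x\in\mathcal V_+,\ \epsilon>0.
\end{align}
Such limits are unique, so if all $\tau_n$ are scaled at rate $c$ then so is $\tau$. Moreover, if $I_n\to I$ and $\tau_n$ vanishes on $I_n$, then $\tau$ vanishes on $I$. Indeed, for $x\in I_+$ we have $(x-\epsilon)_+\in I_n$ for large $n$.

Suppose $I\in\X'$ has a simple quotient. Let $I_n\in\B'$ converge fully to $I$, and pick $a\geq0$ with $\|a+I\|=1$. For large $n$ the element $(a-\frac34)_+$ is full modulo $I_n$, so we can normalize the trace $\tau_n$ of $\mathcal V/I_n$ by $\tau_n((a-\frac34)_+)=1$. By simplicity there are finitely many $x_i\in\mathcal V$ with
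\[
    \Big\|(a-\tfrac14)_+-\sum_ix_i^*(a-\tfrac34)_+x_i+I\Big\|<\tfrac14.
\]
For large $n$ the same holds modulo $I_n$, and then (\ref{eqn:KR}) gives $\tau_n((a-\frac12)_+)\leq\sum_i\|x_i\|^2$. By (\ref{eqn:ERS}), a limit point $\tau$ satisfies
\[
    1\leq\tau((a-\tfrac12)_+)\leq\sum_i\|x_i\|^2.
\]
Hence $\tau$ is a non-zero trace on the simple algebra $\mathcal V/I$, and it is scaled at rate $c$.

\emph{Uniqueness of the trace.} For $a,b\in\mathcal D$ and rational $\epsilon>0$, let $\mathcal F(a,b,\epsilon)$ be the set of $I\in\X'$ for which there are extended traces $\tau,\tau'$ vanishing on $I$ with
\[
    \tau(a)\leq1,\qquad\tau'(b)\leq1,\qquad\tau((b-\epsilon)_+)\geq1+\epsilon,\qquad\tau'((a-\epsilon)_+)\geq1+\epsilon.
\]
By (\ref{eqn:ERS}), each $I$ in the closure of this set admits extended traces vanishing on $I$ with
\begin{align}\label{eqn:two}
    \tau(a)\leq1<\tau'(a)\qquad\text{and}\qquad\tau'(b)\leq1<\tau(b).
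\end{align}
In particular $a,b\notin I$. Suppose the closure had an interior point. Approximating that point fully, we would find $I\in\B'$ in the closure modulo which both $a$ and $b$ are full. Then (\ref{eqn:two}) would give two non-proportional traces on $\mathcal V/I$, which is impossible. So $\mathcal F(a,b,\epsilon)$ is nowhere dense.

Now suppose that $\mathcal V/I$ is simple and has non-proportional traces $\tau$ and $\tau'$. Both are faithful, and their ratio is not constant on the non-zero positive elements of the Pedersen ideal. After rescaling $\tau'$ we therefore find $x,y\in\mathcal V_+$ with $\tau(x)<1<\tau'(x)$ and $\tau'(y)<1<\tau(y)$. Choose a rational $\epsilon>0$ such that $\tau'((x-3\epsilon)_+)$ and $\tau((y-3\epsilon)_+)$ are at least $1+\epsilon$. Choose $a_0,b_0\in\mathcal D$ with $\|a_0-x\|<\epsilon$ and $\|b_0-y\|<\epsilon$. By (\ref{eqn:KR}) we have $I\in\mathcal F((a_0-\epsilon)_+,(b_0-\epsilon)_+,\epsilon)$. So these ideals $I$ form a meager set, and Claim~\ref{claim:generic} is proved.

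\medskip

We can now finish the proof. Given $\beta\neq0$, let $\rho_t:=\sigma_{t/\beta}$. By Lemma~\ref{lem:blocks} and Claim~\ref{claim:full}, we may apply Claim~\ref{claim:generic} to $\U$ and $\B$ with $c=1$. We may also apply it to $\U\rtimes\R$ and $\{I\rtimes\R\colon I\in\B\}$ with $c=\beta$, and (\ref{eqn:Rieffel}) identifies the closure of the latter set with $\X$. Together with Claim~\ref{claim:nuclear} and Baire's theorem, this yields $I\in\X$ such that $B:=\U/I$ is simple and nuclear of rate $1$, while $B\rtimes\R$ is simple of rate $\beta$. The crossed product is nuclear because $B$ is.

Let $\theta$ be the tensor product of the flow on $B$ with the trivial flow on $\W\otimes\K$. By Theorem~\ref{thm:known}(b),
\[
    B\otimes\W\otimes\K\cong\W\otimes\K\qquad\text{and}\qquad(B\otimes\W\otimes\K)\rtimes_\theta\R\cong(B\rtimes\R)\otimes\W\otimes\K\cong\W\otimes\K,
\]
and the flows $\theta$ and $\hat\theta$ scale the traces at the rates $1$ and $\beta$, respectively.\hfill$\square$

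\begin{proof}[Proof of Corollary~\ref{cor:B}]
Rescaling time, we may assume $c=1$. Cocycle conjugate flows have conjugate dual flows, so the flows in Theorem~\ref{thm:A} are pairwise non-cocycle conjugate as $\beta$ varies. Suppose that one of them has the Rokhlin property. Then for each $p\in\R$ there is an asymptotically central sequence of contractions $u_n\in\W\otimes\K$ such that $bu_n^*u_n\to b$ and $b(\theta_t(u_n)-e^{ipt}u_n)\to0$ for all $b$, locally uniformly in $t$. It follows that every dual automorphism is a pointwise limit of maps $y\mapsto u_n^*yu_n$. By lower semicontinuity, the trace of the crossed product satisfies $\tau\circ\hat\theta_p\leq\tau$ for all $p\in\R$. This contradicts $\beta\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Let $\rho$ be the trivial flow. Lemma~\ref{lem:blocks}(a), Theorem~\ref{thm:full}, Claim~\ref{claim:nuclear} and the first assertion of Claim~\ref{claim:full} hold for every $\rho$. So Claim~\ref{claim:generic} again gives $I\in\X$ such that $B:=\U/I$ is simple and nuclear of rate $1$. It suffices to show that $B\rtimes\R$ is not simple, since we can then tensor with $\W\otimes\K$ as before.

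Let $I_n\in\B$ converge fully to $I$. Then $I_n(0)\to I$, and hence $I_n(0)\rtimes\R\to I\rtimes\R$. The system $\U/I_n(0)$ is $M_{k_n}\otimes\Ot$ with an inner flow, so its crossed product is $C_0(\R,M_{k_n}\otimes\Ot)$. Fix $x\in\U\rtimes\R$ with $\|x+I\rtimes\R\|=1$. For large $n$, the image of $x$ in $C_0(\R,M_{k_n}\otimes\Ot)$ has norm greater than $\frac12$, and therefore it has norm exactly $\frac12$ at some point of $\R$. Let $J_n\supset I_n(0)\rtimes\R$ be the kernel of evaluation at that point, and let $J$ be a limit point of $(J_n)$. Then $J\supset I\rtimes\R$ and $\|x+J\|=\frac12$. Thus $J/(I\rtimes\R)$ is a non-zero proper ideal of $B\rtimes\R$.\hfill$\square$

\end{document}
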